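\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theor}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{An Explicit Davis Decomposition for Hardy Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of P.~F.~X.~M\"uller's strong Davis decomposition for
Hardy martingales with values in an arbitrary complex Banach space. The
splitting is given by a formula, and its verification needs only Fatou's theorem
and the mean value property. We also determine the range of admissible
constants in the previsible estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

Several problems in Pe\l czy\'nski's lectures on spaces of analytic functions
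\cite{pelc} were settled by means of martingales whose differences are analytic
in the last variable. Examples are Maurey's proof that $H^1$ has an
unconditional basis \cite{maurey} and Bourgain's embedding of $L^1$ into
$L^1/H^1$ \cite{b1}. Following Garling \cite{gar}, one calls them
{\it Hardy martingales}.

\paragraph{The decomposition of B. Davis} \cite{davis} writes a martingale as
$F=G+B$, where $\Delta G_k$ is dominated by the maximal function of $F$ at time
$k-1$, and $B$ has absolutely summable differences. M\"uller found that Hardy
martingales admit a stronger splitting, first in the scalar case \cite{mu1} and
then for every complex Banach space $X$ \cite[Theorem 3.4]{mu3}. One may take
$G$ and $B$ to be Hardy martingales with
\begin{equation}\label{strong}
\|\Delta G_k\|_X\le C_0\|F_{k-1}\|_X
\quad\text{and}\quad
\bE\sum_{k}\|\Delta B_k\|_X\le C_1\sup_n\bE\|F_n\|_X .
\end{equation}
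The proof in \cite{mu3} gives $C_0=24$ and $C_1=8$. It constructs $\Delta G_k$
by stopping Brownian motion and projecting back to the circle, which preserves
analyticity by a theorem of Varopoulos \cite{var}. To estimate $\Delta B_k$ it
projects the stopping event as well, builds an outer function from the result
as in Havin's lemma, and controls that function through the $L^2$ bound for the
Hilbert transform.

\paragraph{In this note} all of these tools are replaced by one scalar function
$w$, the reciprocal of a Herglotz integral.
\begin{enumerate}
\item Theorem \ref{main} proves \eqref{strong} with $C_0=5$ and $C_1=4$.
The splitting is
$$\Delta B_k=(1-w)^2F_k-(1-w(0))^2F_{k-1}.$$
The same $w$ serves as the test function in the estimate for $\Delta B_k$.
The complete proof consists of Sections \ref{prelim} and \ref{sec:strong}.
\item The remaining two subsections are complements. Changing one polynomial
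gives \eqref{strong} for every $C_0>2$, and hence also the classical form of the
decomposition for Hardy martingales (Theorem \ref{near2}). The value $C_0=2$
is impossible, even in the classical form (Theorem \ref{sharp}).
\end{enumerate}

\paragraph{Earlier work.} The reduction to one variable and the telescoping sum
are M\"uller's \cite{mu1,mu3}. Bounding $\int\|f\|$ from below by testing against
an analytic multiplier is also done in \cite{mu3}, where the estimate for the
multiplier is credited to Bourgain \cite{b1}. Cut-off functions of the form
$1/(u+i\tilde u)$, and the device of raising $1-w$ to a power, are standard in
the interpolation theory of Hardy spaces; see Bourgain \cite{b2}, Kislyakov and
Xu \cite{kx}, and Kislyakov's survey \cite{kis}. Control of $\int|1-w|^2$ by
$1-w(0)$ also underlies the truncation formulae of M\"uller and Yuditskii
\cite[Lemma 2.2]{my}. Our contribution is the observation that such a cut-off,
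placed at height $2\|F_{k-1}\|_X$, both produces the decomposition and proves
its estimates. Theorem numbers and comparisons refer to the arXiv version of
\cite{mu3}. We have not been able to compare with the later account of the
subject in the monograph \cite{book}.

\section{Preliminaries}\label{prelim}

\paragraph{Hardy spaces.} Throughout, $X$ is a complex Banach space with norm
$\|\cdot\|$, and $m$ is normalized Lebesgue measure on the unit circle $\bT$.
The space $H^p(\bT,X)$ consists of the functions in the Bochner space
$L^p(\bT,X)$ whose Fourier coefficients of negative index vanish. We identify
them with their analytic extensions to the disk, so that $f(0)=\int_\bT f\,dm$.
The subscript in $H^p_0$ means $f(0)=0$. If $w\in H^\infty(\bT)$ is scalar and
$f\in H^1(\bT,X)$, then
\begin{equation}\label{mean}
wf\in H^1(\bT,X)\quad\text{and}\quad\int_\bT wf\,dm=w(0)f(0).
\end{equation}
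This follows from the scalar case by applying linear functionals.

\paragraph{Hardy martingales.} Let $F=(F_k)_{k\ge0}$ with
$F_k\in L^1(\bT^k,X)$ and $F_0\in X$, regarded as functions on $\bT^\bN$. Put
$\Delta F_k=F_k-F_{k-1}$. We call $F$ a Hardy martingale if
$\Delta F_k(x,\cdot)\in H^1_0(\bT,X)$ for every $k\ge1$ and almost every
$x\in\bT^{k-1}$. The symbol $\bE$ denotes integration over $\bT^\bN$.

\paragraph{The cut-off function.} Given an integrable $u\ge1$ on $\bT$, put
\begin{equation}\label{defw}
\Phi(\zeta)=\int_\bT\frac{\xi+\zeta}{\xi-\zeta}\,u(\xi)\,dm(\xi),
\qquad w(\zeta)=\frac1{\Phi(\zeta)},\qquad|\zeta|<1 .
\end{equation}
The real part of $\Phi$ is the Poisson integral of $u$, so it is at least $1$.
Thus $w$ is analytic, $|w|\le1$, and $\Re w=|w|^2\Re\Phi$. By Fatou's theorem
\cite[Chapter 1]{duren}, almost everywhere on $\bT$ the function $w$ has a
radial limit and $\Re\Phi$ has radial limit $u$. Hence $\Re w=u|w|^2$ on $\bT$.
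In particular $u|w|^2\le|w|$ and $|w|^2\le\Re w$, which gives
\begin{equation}\label{w}
|w|\le\frac1u,\qquad |1-w|^2\le1-\Re w\le1
\qquad\text{a.e. on }\bT .
\end{equation}
Finally, $w(0)=1/\int_\bT u\,dm$.

\section{Decompositions of Vector Valued Hardy Martingales}

\subsection{The strong Davis decomposition}\label{sec:strong}

\begin{theor}\label{main}
Every $X$ valued Hardy martingale $F$ is a sum $F=G+B$ of $X$ valued Hardy
martingales such that, for all $k,n\ge1$,
$$\|\Delta G_k\|\le5\|F_{k-1}\|\quad\text{a.e.}
\qquad\text{and}\qquad
\bE\sum_{k=1}^n\|\Delta B_k\|\le4\big(\bE\|F_n\|-\|F_0\|\big).$$
In particular, $\bE\sum_{k=1}^\infty\|\Delta B_k\|\le4\sup_n\bE\|F_n\|$.
\end{theor}

We treat one martingale difference at a time. The statement needed for this is
\cite[Theorem 3.5]{mu3}, with $5$ and $1/4$ in place of $24$ and $1/8$.

\begin{theor}\label{one}
For $z\in X$ and $h\in H^1_0(\bT,X)$ there is $g\in H^\infty_0(\bT,X)$ with
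$$\|g\|\le5\|z\|\quad\text{a.e.}
\qquad\text{and}\qquad
\|z\|+\frac14\int_\bT\|h-g\|\,dm\le\int_\bT\|z+h\|\,dm .$$
\end{theor}

\begin{proof}
If $z=0$, take $g=0$. Otherwise put
$$f=z+h,\qquad\lambda=2\|z\|,\qquad p=(\|f\|-\lambda)_+,\qquad
P=\int_\bT p\,dm .$$
Let $w$ be the cut-off function \eqref{defw} of $u=1+p/\lambda$, and let
$a=w(0)=\lambda/(\lambda+P)$. By \eqref{w} and the value of $a$,
\begin{equation}\label{basic}
\|wf\|\le\min(\|f\|,\lambda)=\|f\|-p,\qquad\lambda(1-a)=aP\le P .
\end{equation}

\paragraph{Step 1 (The bounded part).} Define
$$g=(2w-w^2)f-(2a-a^2)z .$$
By \eqref{mean}, $g$ is analytic and has mean zero. Since
$|2-w|\le1+|1-w|\le2$ and $0\le2a-a^2\le1$, we have
$\|g\|\le2\lambda+\|z\|=5\|z\|$.

\paragraph{Step 2 (The remainder).} We have $h-g=(1-w)^2f-(1-a)^2z$.
From $\|f\|\le\lambda+p$ and \eqref{w},
$$\int_\bT|1-w|^2\|f\|\,dm\le\int_\bT\big(\lambda(1-\Re w)+p\big)\,dm
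=\lambda(1-a)+P=(1+a)P .$$
Also $(1-a)^2\|z\|\le(1-a)^2\lambda\le(1-a)P$. Adding these bounds gives
\begin{equation}\label{upper}
\int_\bT|1-w|^2\|f\|\,dm+(1-a)^2\|z\|\le2P .
\end{equation}

\paragraph{Step 3 (Testing against $w$).} By \eqref{mean} and \eqref{basic},
$$a\|z\|=\Big\|\int_\bT wf\,dm\Big\|\le\int_\bT\|f\|\,dm-P,
\qquad(1-a)\|z\|\le\frac{\|z\|}{\lambda}\,P .$$
The sum of these two inequalities is
\begin{equation}\label{lower}
\|z\|+\Big(1-\frac{\|z\|}\lambda\Big)P\le\int_\bT\|f\|\,dm .
\end{equation}
Here $1-\|z\|/\lambda=1/2$, and $\int_\bT\|h-g\|\,dm\le2P$ by \eqref{upper}.
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For almost every $x\in\bT^{k-1}$, let $\Delta G_k(x,\cdot)$ be the function $g$
constructed above from $z=F_{k-1}(x)$ and $h=\Delta F_k(x,\cdot)$. It is
measurable jointly in both variables. Indeed, on $\{F_{k-1}\ne0\}$ the function
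$u(x,\xi)$ is jointly measurable. By Fubini's theorem so are $a(x)$ and
$\Phi(x,r\zeta)$ for $r<1$, and hence so is the almost everywhere limit
$w(x,\zeta)=\lim_j1/\Phi(x,(1-1/j)\zeta)$.

We have $\|\Delta G_k\|\le5\|F_{k-1}\|$, so $\Delta G_k$ is integrable.
Therefore $G_n=F_0+\sum_{k=1}^n\Delta G_k$ and $B_n=F_n-G_n$ are Hardy
martingales. Integrating the second inequality of Theorem \ref{one} in $x$ gives
$$\bE\|\Delta B_k\|\le4\big(\bE\|F_k\|-\bE\|F_{k-1}\|\big).$$
It remains to sum over $k\le n$.
\end{proof}

\subsection{The classical Davis decomposition}

The polynomial $2t-t^2$ was chosen because it vanishes at $0$ and equals $1$ to
second order at $1$. Other such polynomials give a smaller previsible constant.

\begin{theor}\label{near2}
Let $N\in\bN$. Every $X$ valued Hardy martingale $F$ is a sum $F=G+B$ of
$X$ valued Hardy martingales such that, for all $k,n\ge1$,
$$\|\Delta G_k\|\le\Big(2+\frac5N\Big)\|F_{k-1}\|
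\qquad\text{and}\qquad
\bE\sum_{k=1}^n\|\Delta B_k\|\le(N+1)^2\,\bE\|F_n\| .$$
\end{theor}

\begin{proof}
The relations \eqref{basic}, \eqref{upper} and \eqref{lower} were proved using
only $\lambda>\|z\|$. Take $\lambda=(1+1/N)\|z\|$ and
$$Q(t)=t+\frac{t-t^{N+1}}N
=1-(1-t)^2\sum_{j=0}^{N-1}\Big(1-\frac jN\Big)t^j .$$
These two expressions show that $0\le Q(a)\le1$, and that for $|t|\le1$,
$$|Q(t)|\le\Big(1+\frac2N\Big)|t|,\qquad|1-Q(t)|\le\frac{N+1}2\,|1-t|^2 .$$
So $g=Q(w)f-Q(a)z$ is analytic with mean zero, and
$\|g\|\le(1+2/N)\lambda+\|z\|\le(2+5/N)\|z\|$. Since
$h-g=(1-Q(w))f-(1-Q(a))z$, the estimates \eqref{upper} and \eqref{lower} give
$$\int_\bT\|h-g\|\,dm\le(N+1)P\le(N+1)^2\Big(\int_\bT\|f\|\,dm-\|z\|\Big).$$
Now conclude as in the proof of Theorem \ref{main}.
\end{proof}

In particular, for every $\varepsilon>0$ we obtain the classical form of the
decomposition, in which
$\|\Delta G_k\|\le(2+\varepsilon)\max_{j\le k-1}\|F_j\|$.
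It is stated in \cite[Theorem 3.1]{mu3} with $\varepsilon=0$. The example below
shows that $\varepsilon>0$ is necessary. This does not affect the applications
in \cite{mu3}, where the value of the constant plays no role.

\subsection{Illustration: The constant 2 is not attained}

\begin{theor}\label{sharp}
For each $n\ge2$ there is a $c_0$ valued Hardy martingale $F=(F_k)_{k=0}^n$ with
$\bE\|F_n\|\le e^2$ and the following property. If $F=G+B$ is a decomposition
into $c_0$ valued Hardy martingales with
$\|\Delta G_k\|\le2\max_{j\le k-1}\|F_j\|$ for $1\le k\le n$, then
$$\bE\sum_{k=1}^n\|\Delta B_k\|\ge\frac{\log n-9}{3\pi}.$$
\end{theor}

\begin{proof}
We use the Fej\'er--Riesz inequality \cite[Theorem 3.13]{duren}: every scalar
$d\in H^1(\bT)$ satisfies $\int_{-1}^1|d(t)|\,dt\le\pi\int_\bT|d|\,dm$.

\paragraph{Step 1 (A scalar function).} Put $\eta=1/n$, $s=\eta^{1/3}$,
$\rho=1-s$, and
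$$v(\zeta)=\frac\eta{1+\eta-\zeta},\qquad
\psi(\zeta)=\frac{\rho-\zeta}{1-\rho\zeta},\qquad\varphi=(1+v)\psi .$$
On $\bT$ we have $|\psi|=1$ and $\Re(1/v)\ge1$. Hence $|v|^2\le\Re v$, and so
$|\varphi|\le1+2\Re v$. As $0<v(0)\le\eta\le s$, it follows that
\begin{equation}\label{phi}
\int_\bT\max(1,|\varphi|)\,dm\le1+2\eta,\qquad1-s\le\varphi(0)\le1 .
\end{equation}

\paragraph{Step 2 (Distance to functions bounded by 2).} Let $t=1-y$ with
$0<y<1$. Then $v(t)=\eta/(\eta+y)<1$ and
$0\le1+\psi(t)=(1+\rho)y/(1-\rho t)\le2y/s$. Therefore
$$\varphi(0)-\varphi(t)=\varphi(0)+1+v(t)-(1+v(t))(1+\psi(t))
\ge2+\frac\eta{\eta+y}-s-\frac{4y}s .$$
If $g\in H^\infty(\bT)$ and $|g|\le2$, then also $|g(t)|\le2$. The
Fej\'er--Riesz inequality yields
\begin{equation}\label{dist}
\pi\int_\bT|\varphi-\varphi(0)-g|\,dm
\ge\int_0^{s^2}\Big(\frac\eta{\eta+y}-s-\frac{4y}s\Big)dy
=\eta\log\Big(1+\frac1s\Big)-3\eta\ge\frac{\log n-9}{3n}.
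\end{equation}

\paragraph{Step 3 (The martingale).} Index $2^n$ coordinates of $c_0$ by the
sets $S\subseteq\{1,\dots,n\}$, and set all other coordinates of $F$ to zero.
Define
$$F_k^S(\zeta_1,\dots,\zeta_k)
=\prod_{j\in S,\ j\le k}\varphi(\zeta_j)\prod_{j\in S,\ j>k}\varphi(0).$$
This is a Hardy martingale. By \eqref{phi},
$\|F_k\|=\prod_{j\le k}\max(1,|\varphi(\zeta_j)|)$, which is nondecreasing in
$k$, and $\bE\|F_n\|\le(1+2/n)^n\le e^2$.

Fix $k$ and $x=(\zeta_1,\dots,\zeta_{k-1})$, and choose
$S=\{j<k:|\varphi(\zeta_j)|>1\}\cup\{k\}$. Then
$$\Delta F_k^S(x,\cdot)=c\,(\varphi-\varphi(0)),
\qquad\text{where}\quad|c|=\max_{j\le k-1}\|F_j(x)\|\ge1 .$$
For almost every $x$, the function $g=\Delta G_k^S(x,\cdot)/c$ is analytic and
bounded by $2$. So \eqref{dist} gives
$\int_\bT\|\Delta B_k(x,\cdot)\|\,dm\ge(\log n-9)/(3\pi n)$.
Integrate in $x$ and sum over $k$.
\end{proof}

\begin{thebibliography}{99}

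\bibitem{b1} J.~Bourgain. Embedding $L^1$ in $L^1/H^1$.
{\it Trans. Amer. Math. Soc.} 278 (1983), 689--702.

\bibitem{b2} J.~Bourgain. New Banach space properties of the disc algebra and
$H^\infty$. {\it Acta Math.} 152 (1984), 1--48.

\bibitem{davis} B.~Davis. On the integrability of the martingale square
function. {\it Israel J. Math.} 8 (1970), 187--190.

\bibitem{duren} P.~L.~Duren. {\it Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{gar} D.~J.~H.~Garling. On martingales with values in a complex Banach
space. {\it Math. Proc. Cambridge Philos. Soc.} 104 (1988), 399--406.

\bibitem{kis} S.~V.~Kislyakov. Interpolation of $H^p$-spaces: some recent
developments. {\it Israel Math. Conf. Proc.} 13 (1999), 102--140.

\bibitem{kx} S.~V.~Kislyakov and Q.~Xu. Interpolation of weighted and
vector-valued Hardy spaces. {\it Trans. Amer. Math. Soc.} 343 (1994), 1--34.

\bibitem{maurey} B.~Maurey. Isomorphismes entre espaces $H_1$.
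{\it Acta Math.} 145 (1980), 79--120.

\bibitem{mu1} P.~F.~X.~M\"uller. A thin-thick decomposition for Hardy
martingales. arXiv:1009.3629, 2010.

\bibitem{mu3} P.~F.~X.~M\"uller. A decomposition for Hardy martingales III.
arXiv:1504.06513, 2015.

\bibitem{book} P.~F.~X.~M\"uller. {\it Hardy Martingales: Stochastic Holomorphy,
$L^1$-Embeddings, and Isomorphic Invariants}. New Mathematical Monographs 43,
Cambridge University Press, 2022.

\bibitem{my} P.~F.~X.~M\"uller and P.~Yuditskii. Interpolation for Hardy spaces:
Marcinkiewicz decomposition, complex interpolation and holomorphic martingales.
{\it Colloq. Math.} 158 (2019), 141--155; arXiv:1609.07364.

\bibitem{pelc} A.~Pe\l czy\'nski. {\it Banach Spaces of Analytic Functions and
Absolutely Summing Operators}. CBMS Regional Conference Series 30,
Amer. Math. Soc., 1977.

\bibitem{var} N.~Th.~Varopoulos. The Helson--Szeg\H o theorem and
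$A_p$-functions for Brownian motion and several variables.
{\it J. Funct. Anal.} 39 (1980), 85--121.

\end{thebibliography}
\end{document}
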